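# A short proof that $T_{d,n}$ is a Chow quotient

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gallardo and Giansiracusa proved that the Chen–Gibney–Krashen space $T_{d,n}$ is the normalization of the Chow quotient of $(\mathbb P^d)^n$ by the group of projectivities fixing a hyperplane pointwise. We deduce their theorem from two elementary lemmas on limits of point configurations. A further short argument shows that the normalization is unnecessary for every $d$. They proved this for $d=1$ and left it open for $d>1$.

## 1. Introduction

We work over $\mathbb C$. Fix $d\ge1$ and $n\ge 2$, and put
$$V=\mathbb C^d,\qquad \mathbb P^d=\mathbb P(\mathbb C\oplus V)=V\sqcup H,\qquad X=(\mathbb P^d)^n .$$
Here $v\in V$ is the point $[1:v]$, and $H=\mathbb P(V)$ is the hyperplane at infinity. Let $G\subset \mathrm{SL}_{d+1}$ be the subgroup fixing $H$ pointwise. It acts on $V$ through the group of all maps $x\mapsto\lambda x+v$ with $\lambda\neq0$, and it acts diagonally on $X$.

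The space of configurations of $n$ distinct points of $V$ modulo $G$ has two natural projective models. One is the space $T=T_{d,n}$ of Chen, Gibney and Krashen [CGK]. The other is the Chow quotient $Q=X/\!\!/_{Ch}G$ in the sense of Kapranov [K].

**Theorem A** (Gallardo–Giansiracusa [GaGi]). *The natural birational map $T\dashrightarrow Q$ is a bijective morphism $\rho$, and it identifies $T$ with the normalization of $Q$.*

**Theorem B.** *The morphism $\rho$ is an isomorphism. Thus $T_{d,n}\cong(\mathbb P^d)^n/\!\!/_{Ch}G$ for all $d\ge1$ and $n\ge2$.*

Since $T_{1,n-1}\cong\overline M_{0,n}$ [CGK, Proposition 3.4.3], Theorem B contains the second theorem of [GaGi]:
$$\overline M_{0,n}\cong(\mathbb P^1)^{n-1}/\!\!/_{Ch}(\mathbb G_a\rtimes\mathbb G_m)\qquad(n\ge3).$$

### Previous work

The model for these results is Kapranov's isomorphism $\overline M_{0,n}\cong(\mathbb P^1)^n/\!\!/_{Ch}\mathrm{SL}_2$ [K], which was reproved by Giansiracusa and Gillam [GiGi].

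The only earlier proof of Theorem A that I know is the original one, which follows the method of [GiGi]. It has four stages.

1. It attaches a cycle to each stable tree of projective spaces, using line bundles on the tree whose cohomology it computes.
2. It computes the homology classes of these cycles by passing to maximally degenerate trees.
3. It extends $\rho$ over the boundary, using Grauert's theorem and a valuative extension criterion.
4. It proves injectivity stratum by stratum.

A separate argument with forgetful maps and cross-ratios gives Theorem B for $d=1$. The remark closing the introduction of [GaGi] leaves the case $d>1$ open, and I have not found it settled elsewhere. Later work describes $T_{d,n}$ as an iterated blow-up and as a wonderful model [GR, DHSS], and compares it birationally with a Chow quotient of a Grassmannian [GW].

### What is new

The proof of Theorem A in §3 is new. It replaces all four stages by two lemmas about convergent sequences of configurations. We never construct the boundary cycles: by Zariski's Main Theorem, it is enough to bound the dimension of the set in which they can lie. No trees, boundary strata, universal families, homology classes or sheaf cohomology are used, and there is no induction.

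Theorem B is new for $d>1$, and its proof in §4 treats all $d$ at once.

The inputs are the definition and smoothness of $T_{d,n}$, basic properties of Chow forms, and Zariski's Main Theorem. No result of [GaGi] or [GiGi] is used.

## 2. The two spaces

This section recalls definitions and standard facts. Limits of sequences are taken in the classical topology. Open sets and closures refer to the Zariski topology. A dense open subset of a variety is also dense in the classical topology.

### The space $T$

Let $U\subset V^n$ be the set of configurations of distinct points. For $S\subset\{1,\dots,n\}$, write $x_S=(x_k)_{k\in S}$, and let $\Delta_S\subset V^S$ be the diagonal. If $|S|\geq 2$, the *$S$-screen* of $p\in U$, in the terminology of Fulton and MacPherson [FM], is
$$t_S(p)=[p_S]\in\mathbb P(V^S/\Delta_S).$$
It depends only on the orbit $Gp$. Write $t(p)=(t_S(p))_S$. We use the following description of $T$.

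**(T)** *$T$ is the closure of $t(U)\cong U/G$ in $\prod_{|S|\ge2}\mathbb P(V^S/\Delta_S)$, and it is smooth.*

Indeed, the Fulton–MacPherson space $V[n]$ is the closure of $U$ in $V^n\times\prod_S\mathrm{Bl}_{\Delta_S}V^S$. By definition, $T$ is the fibre over $0\in V$ of the divisor in $V[n]$ where all the points collide [CGK, §3.1]. So $T$ is a closed subvariety of $\prod_S\mathbb P(V^S/\Delta_S)$. It contains $U/G$ as an open subset, and it is smooth and irreducible [CGK, §1 and Corollary 3.4.2].

For $t\in T$, let $L_S(t)\subset V^S$ be the preimage of the line $t_S\subset V^S/\Delta_S$. It is a linear subspace of dimension $d+1$. It varies continuously with $t$, it determines $t_S$, and
$$L_S(t(p))=\mathbb C\,p_S+\Delta_S .$$
For $|S|=1$ we set $L_S(t)=V$. For $S=\{i,k\}$, taking the difference of the two coordinates identifies $\mathbb P(V^S/\Delta_S)$ with $H$, so that
$$t_{\{i,k\}}(p)=[0:p_k-p_i].$$

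### Chow forms

Put $r=d+1$, and let $X\subset\mathbb P^N$ be the Segre embedding. An effective $r$-cycle $Z$ of degree $e$ has a Chow form $R_Z(f_0,\dots,f_r)$, defined up to a scalar. It is homogeneous of degree $e$ in each of the linear forms $f_0,\dots,f_r$ on $\mathbb P^N$. It vanishes exactly when they have a common zero on the support $|Z|$.

The coefficients of $R_Z$ are homogeneous coordinates on the Chow variety. As a reduced variety, the Chow variety does not depend on the embedding of $X$ [K, (0.1.3)–(0.1.5)]. We need two classical properties, and we recall their proofs.

**(C1)** *Fix $f_1,\dots,f_r$ and put $P_Z(f)=R_Z(f,f_1,\dots,f_r)$. Then $P_Z\ne0$ if and only if $f_1,\dots,f_r$ have finitely many common zeros on $|Z|$. In that case*
$$P_Z(f)=f(y_1)\cdots f(y_e),\qquad y_m\in\mathbb C^{N+1}\setminus\{0\},$$
*where the points $[y_m]$ are these common zeros, possibly repeated. If $Z$ is a variety, a transversal zero occurs only once.* (Compare [K, (0.4.9.4)].)

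The first two assertions hold because $P_Z(f)=0$ exactly when $f$ vanishes at one of the common zeros. The factorization is continuous in the following sense. If such products converge to a nonzero polynomial, then by compactness the points $[y_m]$ converge along a subsequence, and their limits give the factors of the limit polynomial. Now let $Z$ be a variety. A general small perturbation of $f_1,\dots,f_r$ has $e$ distinct zeros on $Z$, and exactly one of them is near a given transversal zero. This gives the last assertion.

**(C2)** *If $Z^\nu\to Z$ in the Chow variety, then $|Z|$ is the set of subsequential limits of sequences $x^\nu\in|Z^\nu|$.*

Given $x\in|Z|$, choose general $f_1,\dots,f_r$ vanishing at $x$. Continuity of the factorization exhibits $x$ as such a limit. Conversely, suppose $x^\nu\to x$. Any $f_0,\dots,f_r$ vanishing at $x$ are limits of forms vanishing at $x^\nu$, so $R_Z(f_0,\dots,f_r)=0$. General such forms have no common zero on $|Z|\setminus\{x\}$, so $x\in|Z|$.

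### The space $Q$ and the graph $\Gamma$

For $p\in U$, the orbit closure $Z_p=\overline{Gp}\subset X$ has dimension $r$. For a small enough invariant dense open set $U_0\subset U$, the $Z_p$ with $p\in U_0$ have a common degree $e$, and $p\mapsto Z_p$ embeds $U_0/G$ in the Chow variety. By definition, $Q$ is the closure of the image [K, (0.1.6)–(0.1.7)].

Let
$$\Gamma=\overline{\{(t(p),Z_p):p\in U_0\}}\subset T\times Q .$$
This is an irreducible projective variety, and both projections are birational and surjective.

Every $(t,Z)\in\Gamma$ is the limit of $(t(p^\nu),Z_{p^\nu})$ for some sequence $p^\nu\in U_0$. We say that such a sequence *approximates* $(t,Z)$. It still does so if we pass to a subsequence or move each $p^\nu$ within its orbit. Since $Gp^\nu$ is dense in $Z_{p^\nu}$, property (C2) becomes:

> **(∗)** If $p^\nu$ approximates $(t,Z)$, then $x\in|Z|$ if and only if, after passing to a subsequence and moving each $p^\nu$ within its orbit, $p^\nu\to x$ in $X$.

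## 3. Proof of Theorem A

**Lemma 1** ($Z$ determines $t$). *If $(t,Z)\in\Gamma$ and $|S|\ge2$, then*
$$L_S(t)=\{x_S: x\in|Z|\}\cap V^S .$$

*Proof.* Let $p^\nu$ approximate $(t,Z)$. Suppose $x\in|Z|$ and $x_S\in V^S$. By (∗) we may assume $p^\nu\to x$. Since $p^\nu_S\in L_S(t(p^\nu))$, in the limit $x_S\in L_S(t)$.

Conversely, any $w\in L_S(t)$ is a limit of points of $L_S(t(p^\nu))=\mathbb Cp_S^\nu+\Delta_S$, and the projection of $Gp^\nu$ is dense in this space. So we may move each $p^\nu$ within its orbit to arrange $p^\nu_S\to w$. Since $X$ is compact, a subsequence of $p^\nu$ converges to some $x\in X$. Then $x_S=w$, and $x\in|Z|$ by (∗). ∎

**Lemma 2** ($t$ allows only finitely many $Z$). *The projection $\Gamma\to T$ has finite fibres.*

*Proof.* Fix $t\in T$. For $i\in S\subset\{1,\dots,n\}$, define a map $[s:w]\mapsto x\in X$ by
$$x_k=[s:w_k]\quad(k\in S),\qquad\quad x_k=t_{\{i,k\}}\in H\quad(k\notin S). \tag{1}$$
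Its domain is the open subset of $\mathbb P(\mathbb C\oplus L_S(t))$ where $(s,w_k)\ne0$ for all $k\in S$. Let $W_t$ be the union of the closures of the images of these finitely many maps. Then $\dim W_t\le d+1$.

We claim that $|Z|\subset W_t$ whenever $(t,Z)\in\Gamma$. This proves the lemma: each component of $Z$ has dimension $d+1$, so it is one of the finitely many components of $W_t$, and its multiplicity is at most $e$.

Let $x\in|Z|$. By (∗), some sequence $p^\nu\to x$ approximates $(t,Z)$. Fix a norm on $\mathbb C\oplus V$. After passing to a subsequence, a single index $i$ minimizes $\|(1,p_i^\nu)\|$ for every $\nu$. Put
$$y_k^\nu=\frac{(1,p_k^\nu)}{\|(1,p_i^\nu)\|}.$$
Then $[y^\nu_k]\to x_k$ and $\|y_k^\nu\|\ge\|y_i^\nu\|=1$. After passing to a further subsequence, each $y_k^\nu$ either converges to a nonzero vector or tends to infinity in norm. Let $S$ be the set of $k$ for which it converges. Then $i\in S$.

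For $k\in S$, the limits have a common first coordinate $s$. Write them as $(s,w_k)$, so that $x_k=[s:w_k]$. The vector $w=(w_k)_{k\in S}$ is a limit of scalar multiples of $p_S^\nu$, so $w\in L_S(t)$.

For $k\notin S$, the unit vector $y_i^\nu$ is negligible compared with $y_k^\nu$. Hence
$$x_k=\lim\,[y_k^\nu-y_i^\nu]=\lim\,[0:p_k^\nu-p_i^\nu]=t_{\{i,k\}} .$$
So $x$ has the form (1), which proves the claim. ∎

**Proof of Theorem A.** By Lemma 2, the projective birational morphism $\Gamma\to T$ is finite. Since $T$ is smooth, it is an isomorphism by Zariski's Main Theorem. So the birational map is a surjective morphism $\rho:T\cong\Gamma\to Q$. By Lemma 1 it is injective, hence finite. A finite birational morphism from a normal variety is the normalization of its target. ∎

*Example.* Take $d=1$, $n=3$ and $p=(0,\varepsilon,1)$. Then $Z_p$ is the closure of the plane $x_2-x_1=\varepsilon(x_3-x_1)$. As $\varepsilon\to0$, it breaks into $\{x_1=x_2\}$ and $\{x_3=\infty\}$. These are the pieces (1) for $S=\{1,2,3\}$ and $S=\{1,2\}$.

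## 4. Proof of Theorem B

We show that each screen is a regular function of the cycle. We cut each general orbit closure in a single point and recover that point linearly from the Chow form. The idea of proving regularity by specializing Chow forms comes from Kapranov [K, (0.4.9)].

**Lemma 3.** *Let $\Sigma\subset X$ be a smooth subvariety of codimension $r$, cut out in $X$ as a scheme by linear forms on $\mathbb P^N$. Suppose that every $Y$ in a dense open set $Q'\subset Q$ is a variety meeting $\Sigma$ in a single reduced point $\sigma(Y)$. If $Z\in Q$ and $F=|Z|\cap\Sigma$ is finite, then $\sigma$ extends to a morphism from an open neighbourhood of $Z$ in $Q$ to $X$.*

*Proof.* Let $I$ be the space of linear forms vanishing on $\Sigma$. Choose $f_1,\dots,f_r$, and then $f_0$, general in $I$. They have two properties.

(a) The forms $f_1,\dots,f_r$ have finitely many common zeros on $|Z|$, and $f_0$ is nonzero at those outside $F$. This holds because $I$ has no base point on $|Z|\setminus F$.

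(b) The forms $f_1,\dots,f_r$ generate the ideal of $\Sigma$ on an open set $\Omega\subset X$ containing $F$. This follows from Nakayama's lemma, because $I$ spans the $r$-dimensional conormal space of $\Sigma$ at each point of $F$.

For $Y\in Q$, let $g(Y)\in\mathbb C^{N+1}$ be the gradient at $f_0$ of the polynomial $P_Y(f)=R_Y(f,f_1,\dots,f_r)$. It depends linearly on the coefficients of $R_Y$. So $Y\mapsto[g(Y)]$ is a morphism on the open set $\{g\ne0\}\subset Q$.

If $P_Y(f)=f(y_1)\cdots f(y_e)$ with $[y_1]\in\Sigma$, then $f_0(y_1)=0$, and the product rule gives
$$g(Y)=f_0(y_2)\cdots f_0(y_e)\;y_1. \tag{2}$$
Thus $[g]=\sigma$ on $Q'\cap\{g\neq0\}$. By density, $[g]$ takes values in $X$. It remains to show that $g(Z)\ne0$.

Take $Y^\nu\to Z$ with $Y^\nu\in Q'$. By (a), $P_Z\ne0$, so $P_{Y^\nu}\neq0$ for large $\nu$. Write $P_{Y^\nu}(f)=f(y_1^\nu)\cdots f(y_e^\nu)$ with $[y_1^\nu]=\sigma(Y^\nu)$. Along a subsequence, $[y_m^\nu]\to[y_m]$ for all $m$, where $P_Z(f)=f(y_1)\cdots f(y_e)$.

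We have $[y_1]\in F\subset\Omega$, so $[y_1^\nu]\in\Omega$ for large $\nu$. By (b) and the hypothesis on $Q'$, this is the only common zero of $f_1,\dots,f_r$ on $Y^\nu\cap\Omega$, and it is transversal. By (C1) it occurs only once. So for $m\ge2$, the points $[y_m^\nu]$ lie in the closed set $X\setminus\Omega$, and so do their limits $[y_m]$. Now (a) gives $f_0(y_m)\ne0$ for $m\geq 2$, and (2) gives $g(Z)\ne0$. ∎

**Proof of Theorem B.** Fix $(t,Z)\in\Gamma$ and $S$ with $|S|\ge2$. By (T), it suffices to show that the rational map $Z_p\mapsto t_S(p)$ on $Q$ is regular at $Z$. For then these maps define a morphism $Q\to T$ that is inverse to $\rho$ on a dense open set, and hence everywhere.

*The slice.* Represent $t_S$ by $q\in V^S\setminus\Delta_S$, and choose $i,j\in S$ with $q_i\ne q_j$. Choose a general point $b\in V$ and then a general hyperplane $A\subset\mathbb P^d$. Its affine equation can be written $\xi(v-b)=1$, where $\xi\in V^*$ and $\xi(q_j-q_i)\ne0$. Put
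$$\Sigma=\{x\in X: x_i=b,\ x_j\in A\}.$$
This is smooth of codimension $d+1=r$. It is cut out by linear forms on $\mathbb P^N$: multiply each of its $r$ defining equations by one coordinate from each of the other factors, in all possible ways. The set $|Z|\cap\Sigma$ is finite, because $\dim |Z|=d+1$ and $b$ and $A$ are general.

*Its intersection with an orbit closure.* Let $p\in U_0$ satisfy $\xi(p_j-p_i)\ne0$. Consider the map $V\times\mathbb P^1\to\{x\in X:x_i\in V\}$ sending $(v,[s:\lambda])$ to
$$x_i=v,\qquad x_k=[\,s:sv+\lambda(p_k-p_i)\,]\quad(k\ne i).$$
It is a closed embedding, because over each $v$ the coordinate $x_j$ already embeds $\mathbb P^1$ as a line. It maps the dense set $\{s\lambda\ne0\}$ onto $Gp$, so its image is $Z_p\cap\{x_i\in V\}$.

On $V\times\mathbb P^1$, the equations of $\Sigma$ become $v=b$ and $s=\lambda\,\xi(p_j-p_i)$. Hence $Z_p\cap\Sigma$ is a single reduced point $\sigma(Z_p)$, with coordinates
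$$\sigma(Z_p)_k=b+\frac{p_k-p_i}{\xi(p_j-p_i)} .\tag{3}$$

*Recovering the screen.* By Lemma 3, $\sigma$ is regular at $Z$. Apply (3) to a sequence $p^\nu$ approximating $(t,Z)$. Since $[p^\nu_S]\to[q]$ in $\mathbb P(V^S/\Delta_S)$, we get
$$\sigma(Z)_k=b+\frac{q_k-q_i}{\xi(q_j-q_i)}\qquad(k\in S).$$
So $\sigma(Z)_S$ lies in the open subset $V^S\setminus\Delta_S$ of $(\mathbb P^d)^S$. Therefore
$$Y\longmapsto[\sigma(Y)_S]\in\mathbb P(V^S/\Delta_S)$$
is a morphism near $Z$. By (3), it sends $Z_p$ to $t_S(p)$, as required. ∎
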